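\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mo}{\mathcal{O}}

\begin{document}

\title[Conjecture $\mo$ for $G/P$]{A short proof of Conjecture $\mo$ for $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in the Lie type, of the theorem of Cheong and Li
that Conjecture $\mo$ holds for every homogeneous space $G/P$. Apart from
textbook facts on roots, it uses only the quantum Chevalley formula and the
Perron--Frobenius theorem.
\end{abstract}
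\maketitle

\section{INTRODUCTION}

Consider a Fano manifold $X$ of Fano index $r$, and its small quantum cohomology
ring $H^\star(X,\C)$ with all quantum variables set equal to $1$. Quantum
multiplication by the first Chern class is a linear operator $[c_1(X)]$ on this
ring; call its spectral radius $\delta_0$. Conjecture $\mo$ of Galkin, Golyshev
and Iritani \cite{GGI} makes three assertions about $X$.
\begin{enumerate}
\item The number $\delta_0$ is a root of the characteristic polynomial of
$[c_1(X)]$.
\item This root is simple.
\item Every eigenvalue of modulus $\delta_0$ has the form $\delta_0\xi$ with
$\xi^r=1$.
\end{enumerate}
When they hold, the quantum connection has a distinguished line of flat sections,
and Gamma conjecture I predicts that this line corresponds to the Gamma class of
$X$.

\smallskip

For Grassmannians, the assertions follow from work of Rietsch \cite{Ri} and of
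Galkin and Golyshev \cite{GG}. Cheong \cite{Ch} treated the Lagrangian and
orthogonal Grassmannians, and then Cheong and Li \cite{CL} settled all
homogeneous spaces $G/P$. Their theorem is an ingredient in Chow's proof of Gamma
conjecture I for $G/P$ \cite{Chow}, and we know of no other proof of it in the
literature. For general Fano manifolds, Conjecture $\mo$ is now known to be false
\cite{GHIKLS}.

Following a suggestion of Ono \cite[Remark 3.1.7]{GGI}, Cheong and Li apply the
Perron--Frobenius theorem to the matrix of $[c_1(X)]$ in the Schubert basis. Two
things must then be shown: that the matrix is irreducible, and that the greatest
common divisor $h$ of the cycle lengths in its directed graph equals $r$. For the
first, they use the nonnegativity and symmetry of three-point Gromov--Witten
invariants, together with the theorem of Fulton and Woodward that a quantum
product of Schubert classes is never zero \cite[Theorem 9.1]{FW}. For the second,
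they construct a cycle of length $\deg q_i$ for each quantum variable $q_i$. This
takes the Peterson--Woodward comparison formula \cite{Wo} and an analysis of the
Lie types one by one.

\smallskip

We keep this framework and replace both arguments. None of the tools just listed
is needed. We label the Schubert classes by the Weyl group orbit of the
anticanonical weight $\lambda$, and use only the arcs given by reflecting in a
simple root or in a highest root $\theta$ (Lemma \ref{arcs}). For irreducibility,
we add up the weights that can be reached from a given vertex. The sum is forced
to vanish, and this makes the set of such weights stable under the Weyl group
(Proposition \ref{irreducible}). To show that $h$ divides $r$, we do not look for
cycles of prescribed length. Instead, each arc coming from $\theta$ yields two
cycles whose lengths differ by a known amount, and these differences suffice
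(Lemma \ref{h-divides}).

The arcs in question are known, and so is the fact that they make the graph
strongly connected. For $P=B$, the connectivity was proved by Hivert, Schilling
and Thi\'ery \cite[Theorem 4.2]{HST} with alcove walks, following ideas of
Kashiwara (compare the treatment of level-zero weights in \cite{AK}). For general
$P$, both facts are in the work of Lenart, Naito, Sagaki, Schilling and Shimozono
\cite[\S 6, Remark 6.13]{LNSSS}. We do not rely on these results, and our proofs
make no use of the affine Weyl group. What we add is the summation argument and
the computation of $h$.

\section{Quantum cohomology of $G/P$}

This section fixes notation and rewrites the quantum Chevalley formula in terms
of weights. Our sources are \cite{Hu} for root systems and \cite{FW} for $G/P$.

\subsection{Notations}
Fix a connected semisimple complex algebraic group $G$ and subgroups
$T\subset B\subset P\subsetneq G$: a maximal torus, a Borel subgroup and a
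parabolic subgroup. We have the roots $R=R^+\sqcup R^-$, the simple roots
$\alpha_i$ and fundamental weights $\omega_i$ for $i\in I$, and the Weyl group
$W$ with length function $\ell$. Choose a $W$-invariant inner product
$(\cdot,\cdot)$ on the real span of $R$. For $\alpha\in R$, put
$\alpha^\vee=2\alpha/(\alpha,\alpha)$, so that the reflection in $\alpha$ is
$s_\alpha(y)=y-(y,\alpha)\alpha^\vee$. We abbreviate $s_{\alpha_i}$ to $s_i$.

The group $P$ corresponds to a subset $I_P\subset I$, with complement $I^P$. It
determines the set $R_P^+$ of positive roots in the span of
$\{\alpha_i\mid i\in I_P\}$ and the subgroup $W_P=\langle s_i\mid i\in
I_P\rangle$. Write $[w]$ for the shortest element of the coset $wW_P$. These
elements form the set $W^P=\{u\in W\mid uR_P^+\subset R^+\}$.

By a \emph{highest root} we mean the highest root of an irreducible component of
$R$.

\begin{fact}\label{roots}
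Let $\theta$ be the highest root of a component $R'$.
\begin{enumerate}
\item[(a)] Every simple root of $R'$ has a positive coefficient in $\theta$, and
$(\beta,\theta)\ge0$ for all $\beta\in R^+$.
\item[(b)] The orbit $W\theta$ has the same linear span as $R'$.
\item[(c)] If $\gamma\in W\theta$ and $\beta\in R\setminus\{\pm\gamma\}$, then
$(\beta,\gamma^\vee)\in\{-1,0,1\}$.
\end{enumerate}
Parts (a) and (b) are Lemmas A and B of \cite[\S10.4]{Hu}. Part (c) follows from
the Cauchy--Schwarz inequality, because no root of $R'$ is longer than $\theta$
(Lemma D there) and the other components are orthogonal to $R'$.
\end{fact}

\subsection{Cohomology and degrees}
Let $X=G/P$. The Schubert classes $\sigma_u\in H^{2\ell(u)}(X,\Z)$, $u\in W^P$,
are a $\Z$-basis of its cohomology. Put
\[
\lambda=\sum_{\alpha\in R^+\setminus R_P^+}\alpha,\qquad
n_\alpha=(\lambda,\alpha^\vee)\ \ (\alpha\in R),\qquad n_i=n_{\alpha_i}.
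\]
For $i\in I_P$ we have $n_i=0$, as $s_i$ permutes $R^+\setminus R_P^+$. For
$i\in I^P$ we have $n_i=2-\sum_{\beta\in R_P^+}(\beta,\alpha_i^\vee)\geq2$. By
\cite[Lemma 3.5]{FW},
\[
c_1(X)=\sum_{i\in I^P}n_i\sigma_{s_i},\qquad\text{and so}\qquad
r=\gcd\{n_i\mid i\in I^P\}.
\]

Since $\lambda$ is dominant with stabilizer $W_P$, the map $u\mapsto u\lambda$ is
a bijection from $W^P$ onto the orbit $W\lambda$. For $\mu=u\lambda$ with
$u\in W^P$, we write $\sigma_\mu=\sigma_u$ and $\ell(\mu)=\ell(u)$, and we set
\[
R(\mu)=\{\beta\in R\mid(\mu,\beta)>0\}=u(R^+\setminus R_P^+).
\]
Recall that $\ell(u)$ counts the positive roots made negative by $u$, none of
which lies in $R_P^+$. Thus $R(\mu)$ records both the weight and its length:
\begin{equation}\label{sum-and-count}
\mu=\sum_{\beta\in R(\mu)}\beta,\qquad \ell(\mu)=|R(\mu)\cap R^-|.
\end{equation}

\subsection{Quantum cohomology}
The ring $H^\star(X,\C)$ is the vector space $H^*(X,\C)$ with the small quantum
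product $\star$, evaluated at $q_i=1$ for all $i\in I^P$. All we need to know
about it is the following formula of Peterson, proved in
\cite[Theorem 10.1]{FW}.

\begin{proposition}[Quantum Chevalley formula]
Let $i\in I^P$ and $u\in W^P$. In $H^\star(X,\C)$,
\[
\sigma_{s_i}\star\sigma_u=\sum_\alpha(\omega_i,\alpha^\vee)\,\sigma_{[us_\alpha]},
\]
where $\alpha$ runs through the roots in $R^+\setminus R_P^+$ such that
$\ell([us_\alpha])$ equals $\ell(u)+1$ or $\ell(u)+1-n_\alpha$.
\end{proposition}

Multiply by $n_i$ and sum over $i$, using $\sum n_i\omega_i=\lambda$. For
$\mu=u\lambda$ and $\gamma=u\alpha$, we have $n_\alpha=(\mu,\gamma^\vee)$ and
$us_\alpha\lambda=s_\gamma\mu$. Hence
\begin{equation}\label{chevalley}
c_1(X)\star\sigma_\mu=\sum_\gamma(\mu,\gamma^\vee)\,\sigma_{s_\gamma\mu},
\end{equation}
where $\gamma$ runs through the roots in $R(\mu)$ such that
\begin{equation}\label{condition}
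\ell(\mu)+1-\ell(s_\gamma\mu)\in\{0,\ (\mu,\gamma^\vee)\}.
\end{equation}
Every coefficient $(\mu,\gamma^\vee)$ in \eqref{chevalley} is positive.

\section{Nonnegative matrices}

Let $M=(m_{ab})$ be a square matrix of size at least two with nonnegative
entries.

\begin{definition}
The \emph{directed graph} $D(M)$ has the indices of $M$ as vertices, with an arc
$b\to a$ whenever $m_{ab}>0$. A \emph{path} of length $k\geq0$ is a sequence of
$k$ consecutive arcs, repetitions being allowed. It is a \emph{cycle} if it ends
where it starts. The matrix $M$ is \emph{irreducible} if there is a path from any
vertex to any other. In that case its \emph{index of imprimitivity} $h(M)$ is the
greatest common divisor of the lengths of the cycles.
\end{definition}

We use the theorem of Perron and Frobenius in the following standard form; see
\cite[Chapter 2, Theorems 1.4 and 2.20]{BP} and
\cite[Chapter 4, Theorems 3.2 and 3.3]{Minc}.

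\begin{proposition}\label{PF}
Suppose that $M$ is irreducible, with spectral radius $\delta_0$ and $h(M)=h$.
Then $\delta_0>0$, and the eigenvalues of modulus $\delta_0$ are exactly the
numbers $\delta_0\xi$ with $\xi^h=1$. Each of them is a simple root of the
characteristic polynomial. The whole spectrum is stable under multiplication by
$h$-th roots of unity.
\end{proposition}

\section{Main result}

Let $M(X)$ be the matrix of $[c_1(X)]$ in the Schubert basis. It is nonnegative
by \eqref{chevalley}. Its directed graph $D(X)$ has vertex set $W\lambda$, and
its arcs are the pairs $\mu\to s_\gamma\mu$ with $\gamma\in R(\mu)$ satisfying
\eqref{condition}.

\begin{lemma}\label{arcs}
Let $\mu\in W\lambda$ and $\gamma\in R(\mu)$.
\begin{enumerate}
\item[(a)] If $\gamma$ is simple, then $\ell(s_\gamma\mu)=\ell(\mu)+1$.
\item[(b)] If $\gamma=-\theta$ for a highest root $\theta$, then
$\ell(s_\gamma\mu)=\ell(\mu)+1-(\mu,\gamma^\vee)$.
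\end{enumerate}
In both cases, therefore, $\mu\to s_\gamma\mu$ is an arc of $D(X)$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $R^-$. Since
$R(s_\gamma\mu)=s_\gamma R(\mu)$, formula \eqref{sum-and-count} gives
\[
\ell(s_\gamma\mu)-\ell(\mu)
=\sum_{\beta\in R(\mu)}\bigl(\chi(s_\gamma\beta)-\chi(\beta)\bigr).
\]
The set $R(\mu)$ contains $\gamma$ but not $-\gamma$. If $\gamma$ is simple, then
$s_\gamma$ changes the sign of no root other than $\pm\gamma$, so the sum is $1$.

Now let $\gamma=-\theta$. We claim that the term indexed by $\beta\neq\gamma$
equals $(\beta,\theta^\vee)=-(\beta,\gamma^\vee)$. By Fact \ref{roots}(c), this
pairing is $0$ or $\pm1$. If it is $0$, then $s_\gamma\beta=\beta$. Otherwise one
of $\beta$, $s_\gamma\beta$ has pairing $1$ with $\theta^\vee$ and the other has
pairing $-1$. By Fact \ref{roots}(a), the former root is positive and the latter
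is negative, which proves the claim. The term indexed by $\gamma$ is
$-1=1-(\gamma,\gamma^\vee)$. So the sum is
$1-\sum_{\beta\in R(\mu)}(\beta,\gamma^\vee)$, which is $1-(\mu,\gamma^\vee)$ by
\eqref{sum-and-count}.
\end{proof}

\begin{proposition}\label{irreducible}
The matrix $M(X)$ is irreducible.
\end{proposition}

\begin{proof}
Let $F\subset W\lambda$ be the nonempty set of endpoints of paths starting at a
given vertex, and put $x=\sum_{\mu\in F}\mu$. Let $\gamma$ be a simple root or
the negative of a highest root, and put
$F_\pm=\{\mu\in F\mid\pm(\mu,\gamma)>0\}$. Lemma \ref{arcs} shows that
$s_\gamma F_+\subset F_-$. The contributions of $F_+$ and $s_\gamma F_+$ to
$(x,\gamma)$ cancel, so
\[
(x,\gamma)=\sum_{\mu\in F_-\setminus s_\gamma F_+}(\mu,\gamma)\ \le\ 0.
\]
Equality forces $s_\gamma F_+=F_-$, and hence $s_\gamma F=F$.

For each highest root $\theta=\sum a_i\alpha_i$, we now have
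\[
0\le(x,\theta)=\sum a_i\,(x,\alpha_i),\qquad\text{with all }(x,\alpha_i)\le0.
\]
By Fact \ref{roots}(a), it follows that $(x,\alpha_i)=0$ for every $i\in I$. Thus
$F$ is stable under every $s_i$, and $F=W\lambda$.
\end{proof}

From now on, $h$ stands for $h(M(X))$.

\begin{lemma}\label{h-divides}
The integer $h$ divides $n_i$ for every $i\in I^P$.
\end{lemma}

\begin{proof}
First, there is a path of length $\ell(\mu)$ from $\lambda$ to any vertex $\mu$.
Indeed, a vertex $\mu\ne\lambda$ is not dominant, so $(\mu,\alpha_j)<0$ for some
$j$. Lemma \ref{arcs}(a) gives an arc $s_j\mu\to\mu$ with
$\ell(s_j\mu)=\ell(\mu)-1$, and we conclude by induction.

Consequently, any arc $\mu\to\nu$ gives two paths from $\lambda$ to $\nu$, of
lengths $\ell(\mu)+1$ and $\ell(\nu)$. Close both to cycles by the same path from
$\nu$ to $\lambda$, which exists by Proposition \ref{irreducible}. We see that
$h$ divides $\ell(\mu)+1-\ell(\nu)$.

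Let $\theta$ be the highest root of the component containing $\alpha_i$. For the
arcs of Lemma \ref{arcs}(b), the last statement says that $h$ divides
$(\mu,\theta^\vee)$ whenever this number is negative. Replacing $\mu$ by
$s_\theta\mu$ reverses its sign, so $h$ divides $(\mu,\theta^\vee)$ for all
$\mu\in W\lambda$. Equivalently,
\[
h\ \text{ divides }\ n_\gamma=(\lambda,\gamma^\vee)\qquad
\text{for all }\gamma\in W\theta .
\]
Since $W\theta=-W\theta$, Fact \ref{roots}(b) provides $\gamma\in W\theta$ with
$(\alpha_i,\gamma)>0$. If $\gamma=\alpha_i$, we are done. If not, then
$(\alpha_i,\gamma^\vee)=1$ by Fact \ref{roots}(c), so
$(s_i\gamma)^\vee=\gamma^\vee-\alpha_i^\vee$. Hence $h$ divides
$n_\gamma-n_{s_i\gamma}=n_i$.
\end{proof}

\begin{corollary}\label{h=r}
We have $h=r$.
\end{corollary}

\begin{proof}
Lemma \ref{h-divides} shows that $h$ divides $r$. Conversely, every coroot is an
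integral combination of simple coroots, so $r$ divides every $n_\alpha$. By
\eqref{condition}, it therefore divides $\ell(\mu)+1-\ell(\nu)$ for every arc
$\mu\to\nu$. The sum of these numbers along a cycle is the length of the cycle,
so $r$ divides $h$.
\end{proof}

\begin{theorem}[Cheong--Li]
Conjecture $\mo$ holds for every homogeneous space $X=G/P$. More precisely, the
eigenvalues of $[c_1(X)]$ of modulus $\delta_0$ are exactly the $r$ numbers
$\delta_0\xi$ with $\xi^r=1$, each of algebraic multiplicity one, and the whole
spectrum is stable under multiplication by $r$-th roots of unity.
\end{theorem}

\begin{proof}
Proposition \ref{irreducible} allows us to apply Proposition \ref{PF} to $M(X)$,
and $h=r$ by Corollary \ref{h=r}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T. Akasaka and M. Kashiwara, \emph{Finite-dimensional
representations of quantum affine algebras}, Publ. Res. Inst. Math. Sci.
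\textbf{33} (1997), 839--867.

\bibitem{BP} A. Berman and R. J. Plemmons, \emph{Nonnegative matrices in the
mathematical sciences}, SIAM, Philadelphia, 1994.

\bibitem{Ch} D. Cheong, \emph{Quantum multiplication operators for Lagrangian and
orthogonal Grassmannians}, J. Algebraic Combin. \textbf{45} (2017).

\bibitem{CL} D. Cheong and C. Li, \emph{On the Conjecture $\mo$ of GGI for
$G/P$}, Adv. Math. \textbf{306} (2017), 704--721; arXiv:1412.2475.

\bibitem{Chow} C. H. Chow, \emph{Gamma conjecture I for flag varieties},
arXiv:2501.13221.

\bibitem{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert
classes}, J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem{GG} S. Galkin and V. Golyshev, \emph{Quantum cohomology of Grassmannians
and cyclotomic fields}, Russian Math. Surveys \textbf{61} (2006), 171--173.

\bibitem{GGI} S. Galkin, V. Golyshev and H. Iritani, \emph{Gamma classes and
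quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J.
\textbf{165} (2016), 2005--2077.

\bibitem{GHIKLS} S. Galkin, J. Hu, H. Iritani, H.-Z. Ke, C. Li and Z. Su,
\emph{Revisiting Gamma conjecture I: counterexamples and modifications},
arXiv:2405.16979.

\bibitem{HST} F. Hivert, A. Schilling and N. M. Thi\'ery, \emph{Hecke group
algebras as quotients of affine Hecke algebras at level $0$}, J. Combin. Theory
Ser. A \textbf{116} (2009), 844--863; arXiv:0804.3781.

\bibitem{Hu} J. E. Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{LNSSS} C. Lenart, S. Naito, D. Sagaki, A. Schilling and M. Shimozono,
\emph{A uniform model for Kirillov--Reshetikhin crystals I: Lifting the parabolic
quantum Bruhat graph}, Int. Math. Res. Not. (2015), 1848--1901; arXiv:1211.2042.

\bibitem{Minc} H. Minc, \emph{Nonnegative matrices}, Wiley, New York, 1988.

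\bibitem{Ri} K. Rietsch, \emph{Quantum cohomology rings of Grassmannians and
total positivity}, Duke Math. J. \textbf{110} (2001), 523--553.

\bibitem{Wo} C. Woodward, \emph{On D. Peterson's comparison formula for
Gromov--Witten invariants of $G/P$}, Proc. Amer. Math. Soc. \textbf{133} (2005),
1601--1609.

\end{thebibliography}

\end{document}
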